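\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{When Noise Destroys Uniqueness: Fattening in Stochastic Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider mean curvature flow in $\R^d$, $d\ge2$, with a forcing $\sigma\,dW$ that is white in time and constant in space. In particular examples this forcing is known to remove the non-uniqueness called `fattening', which raises the question of whether it always does. We answer in the negative, even for interfaces of finite area. There is an embedded topological sphere of finite area that fattens instantly, almost surely, for every small $\sigma>0$. In the plane this is a rectifiable Jordan curve, whose flow without noise is unique and smooth, so the non-uniqueness is created by the noise. We also construct fattening spheres of Hausdorff dimension less than $d$ for every $\sigma>0$ with $\sigma^2\neq2$, and this exception is necessary.
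\end{abstract}

\section{Introduction}

This paper concerns uniqueness for an interface in $\R^d$, $d\geq2$, that moves by its mean curvature while all of its points are pushed in the normal direction by the same Brownian motion. To follow the interface through singularities, one works with the level set problem
\begin{equation}\label{SMCF}\tag{SMCF}
\begin{cases}
du=|\nabla u|\dv\bigl(\nabla u/|\nabla u|\bigr)\,dt+\sigma|\nabla u|\circ dW_t\\[2pt]
u(0,\cdot)=u_0\\[2pt]
\Gamma_t=\{x\in\R^d:u(t,x)=0\}.
\end{cases}
\end{equation}
Here $W$ is a standard real Brownian motion, $\sigma\ge0$ is a constant, and the equation is understood in the pathwise sense of Lions and Souganidis \cite{LS98,LS20}. Our initial interfaces $\Gamma=\Gamma_0$ will be \emph{topological spheres}, that is, subsets of $\R^d$ homeomorphic to $\mathbb S^{d-1}$. For $u_0$ we may take any bounded Lipschitz function that is positive inside $\Gamma$ and negative outside.

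The interface is said to \emph{fatten} if $\Gamma_t$ has non-empty interior for some $t>0$, and to \emph{fatten instantly} if this holds for all sufficiently small $t>0$. Fattening is how non-uniqueness shows itself in \eqref{SMCF}: the evolutions of inner and outer approximations of $\Gamma$ remain a definite distance apart, however good the approximations are. Noise has long been expected to act as a remedy, because fattening seems to require an exact tie between two ways of continuing, and a Brownian push should break the tie.

We give two results against this expectation (see Theorem \ref{thm:main}). The first is a topological sphere of finite area that fattens instantly, with probability one, for all small $\sigma>0$. The second is a topological sphere of zero volume that does the same for any prescribed $\sigma>0$ with $\sigma^2\ne2$. Note that $\sigma$ is unchanged by parabolic rescaling, so different values of $\sigma$ give different problems.

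The mechanism is easiest to see for periodic data. A rapidly oscillating periodic function $g$ is quickly flattened by \eqref{SMCF}, and the resulting random level need not have the same mean as $g$. Suppose that $g$ has negative average, while this level has positive expectation. The partial sums of $\sum_n g(b^nx)$, with $b$ large, then tend to $-\infty$ at almost every $x$, so they stay non-negative only on a thin set. The flow flattens the terms one at a time, starting from the finest, and replaces them by independent random constants of positive mean. As a result, the thin set acquires interior. We will produce two such sets with very little overlap, and pass a sphere between them.

\begin{rem}[Scope]
Our spheres are locally polyhedral away from a totally disconnected compact set, and the fattening originates from that set at time zero. We make no claim about smooth initial hypersurfaces. Nor do we determine the full range of $\sigma$ for which finite area is compatible with fattening.
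\end{rem}

\subsection{Motivation and related literature}

Problem \eqref{SMCF} describes a phase boundary in a spatially uniform, rapidly fluctuating external field. It arises as the sharp interface limit of the Allen--Cahn equation with mild noise. This was shown by Funaki \cite{Funaki} for convex curves, and by Lions and Souganidis \cite{LS20} in all dimensions and for all times. The latter theorem identifies the limiting phase only in the complement of $\Gamma_t$, so it is a complete description only when there is no fattening. For a recent short-time result with space-dependent noise, see \cite{XZ}. A different regularising effect of the noise, namely faster relaxation of graphs, is proved in \cite{GGLS}.

Our construction is modelled on Wolff's gap series for the $p$-Laplacian \cite{Wolff}. There, a failure of the mean value property for one periodic function is amplified through a stopped lacunary series. Llorente, Manfredi and Wu \cite{LMW} used this to show that $p$-harmonic measure is not additive on null sets. In our setting the gain at each scale is random and can be negative, and we control the accumulated losses by Loynes' formula from queueing theory \cite{Loynes}. Threading a sphere through a Cantor set by branching tubes is a classical construction, going back to Antoine and Alexander \cite{Alexander}.

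\subsubsection*{Results on fattening}

For $\sigma=0$, the level set flow is due to Evans and Spruck \cite{ES} and Chen, Giga and Goto \cite{CGG}. A figure eight fattens instantly \cite{ES}, and a smooth surface in $\R^3$ can fatten after a singularity \cite{IW}. In the plane, on the other hand, Lauer \cite[Thms.~1.2 and 1.3]{Lauer} proved that a Jordan curve of zero area immediately becomes a smooth closed curve, and that curve shortening flow from a rectifiable Jordan curve is unique.

For $\sigma>0$, the closest works are those of Dirr, Luckhaus and Novaga \cite{DLN} and Souganidis and Yip \cite{SY}. They treat particular planar configurations that fatten without noise. The first shows that vanishing noise selects the two extremal evolutions of a pair of touching circles, and the second proves uniqueness results for the perturbed motion. The numerical experiments of Katsoulakis and Kho \cite{KK} point in the same direction. These papers leave open whether the noise excludes fattening for general initial interfaces. We are not aware of any earlier example of an interface of zero volume that fattens with positive probability when $\sigma>0$.

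\subsection{Overview of the paper}

Section \ref{sec:fat} states the main result, Theorem \ref{thm:main}, and finds the periodic functions on which the examples are based. Section \ref{sec:build} turns such functions into a fattening sphere, which is the content of Theorem \ref{thm:build}. Section \ref{sec:crit} explains why $\sigma^2=2$ has to be excluded.

\section{On the occurrence of fattening}\label{sec:fat}

We write $\Lip_b$ for the bounded Lipschitz functions on $\R^d$ and $B(y,r)$ for closed balls. `Periodic' means $\Z^d$-periodic. A \emph{path} is a continuous real function $\xi$ of time with $\xi(0)=0$, and we set
\[
\|\xi\|_t:=\sup_{s\le t}|\xi(s)|,\qquad N_\xi(t):=\|\xi\|_t+\sqrt{2dt}.
\]
For a smooth path $\xi$ and $f\in\Lip_b$, the equation
\begin{equation}\label{eq:pde}
\partial_tu=|\nabla u|\dv\bigl(\nabla u/|\nabla u|\bigr)+\xi'(t)|\nabla u|,\qquad u(s,\cdot)=f,
\end{equation}
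has a unique bounded uniformly continuous viscosity solution on bounded time intervals. The comparison principle holds, and locally uniform limits of solutions are solutions \cite{BSS,CGG,ES,GGIS}. We denote the solution at time $t$ by $S^\xi_{s,t}f$, and put $S^\xi_t:=S^\xi_{0,t}$.

For a general path, the pathwise solution is the uniform limit of these solutions along smooth approximations of $\xi$ \cite[Thm.~2.1]{LS20}. The existence of the limit also follows from Lemma \ref{lem:path} below. Thus the solution of \eqref{SMCF} is $u(t)=S^{\sigma W}_tu_0$. The following properties are classical for smooth paths and pass to the limit.
\begin{itemize}
\item[(S1)] $S^\xi_{s,t}$ preserves order and commutes with translations, and $S^\xi_{s,t}S^\xi_{r,s}=S^\xi_{r,t}$.
\item[(S2)] $S^\xi_{s,t}(\phi\circ f)=\phi\circ S^\xi_{s,t}f$ for non-decreasing Lipschitz $\phi$, and $S^\xi_{s,t}(-f)=-S^{-\xi}_{s,t}f$.
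\item[(S3)] $S^\xi_{s,s+\ell^2t}[f(\cdot/\ell)]=(S^\zeta_tf)(\cdot/\ell)$, where $\zeta(t)=\ell^{-1}(\xi(s+\ell^2t)-\xi(s))$.
\end{itemize}
In particular, $S=S^\xi_{s,t}$ commutes with the addition of constants and does not increase Lipschitz constants. Moreover, for $v,k\in\Lip_b$,
\begin{equation}\label{eq:level}
v\ge a\ \text{ on }\{k>\theta\}\qquad\Longrightarrow\qquad Sv\ge a\ \text{ on }\{Sk>\theta\}.
\end{equation}
To see this, take a non-decreasing Lipschitz $\phi$ equal to $a\wedge\inf v$ on $(-\infty,\theta]$ and to $a$ on $[\theta+\varepsilon,\infty)$. Then $v\ge\phi\circ k$, so $Sv\geq\phi\circ Sk$, and we let $\varepsilon\downarrow0$.

\subsection{Weak noise and general noise}

We can now state the main result.

\begin{thm}[Fattening]\label{thm:main}
Consider \eqref{SMCF} in any dimension $d\ge2$.
\begin{itemize}
\item[(i)] Weak noise: for every $\varepsilon\in(0,1)$, there are $\sigma_0>0$ and a topological sphere $\Gamma$ with $\mathcal H^{d-1}(\Gamma)<\infty$ such that
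\[
\P(\Gamma\text{ fattens instantly})=1\qquad\text{for every }\sigma\in(0,\sigma_0].
\]
This sphere is locally polyhedral outside a compact set of Hausdorff dimension at most $d-2+\varepsilon$.
\item[(ii)] General noise: for every $\sigma>0$ with $\sigma^2\ne2$, there is a topological sphere of Hausdorff dimension strictly less than $d$ that almost surely fattens instantly.
\end{itemize}
\end{thm}

Combined with Lauer's theorem for $\sigma=0$ and Proposition \ref{prop:crit} for $\sigma^2=2$, this gives a complete answer for Jordan curves of zero area.

\begin{cor}[Jordan curves]
Let $d=2$ and $\sigma\ge0$. Fattening has probability zero for every Jordan curve of zero area if and only if $\sigma\in\{0,\sqrt2\}$. Furthermore, there is a rectifiable Jordan curve whose curve shortening flow is unique, but which almost surely fattens instantly for every sufficiently small $\sigma>0$.
\end{cor}

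The two parts of Theorem \ref{thm:main} will follow from Propositions \ref{prop:weak} and \ref{prop:general}, respectively, together with the construction in Section \ref{sec:build}. We first record two basic tools. The first is a continuity estimate of the kind underlying \cite{LS98,LS20}, which we prove by the standard device of taking suprema over balls.

\begin{lem}[Dependence on the path]\label{lem:path}
For all paths $\xi,\zeta$ and all $f\in\Lip_b$, we have $\|S^\xi_tf-S^\zeta_tf\|_\infty\le\Lip(f)\,\|\xi-\zeta\|_t$.
\end{lem}

\begin{proof}
We may assume that the paths are smooth. Let $m>\|\xi-\zeta\|_t$, so that $\rho:=m+\zeta-\xi$ is positive on $[0,t]$. Put $u(s)=S^\xi_sf$ and $v(s,x)=\max_{|y|\le\rho(s)}u(s,x+y)$.

Suppose that a smooth $\varphi$ touches $v$ from above at $(s_0,x_0)$, and let $y_0$ attain the maximum there. Then $y\mapsto\varphi(s_0,x_0+y_0-y)$ has a local minimum on $B(0,\rho(s_0))$ at $y_0$. Hence $y_0\cdot\nabla\varphi=\rho(s_0)|\nabla\varphi|$ at $(s_0,x_0)$. Next, the function $(s,z)\mapsto\varphi(s,z-y_0\rho(s)/\rho(s_0))$ touches $u$ from above at $(s_0,x_0+y_0)$. It has the same spatial derivatives as $\varphi$, and its time derivative is $\partial_t\varphi-\rho'|\nabla\varphi|$.

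Since $\xi'+\rho'=\zeta'$, it follows that $v$ is a subsolution of \eqref{eq:pde} for the path $\zeta$. As $v(0)\le f+m\Lip(f)$, comparison gives $u(t)\le v(t)\le S^\zeta_tf+m\Lip(f)$. Now let $m\downarrow\|\xi-\zeta\|_t$ and exchange the two paths.
\end{proof}

The second tool is comparison with spheres, whose radius evolves by
\begin{equation}\label{eq:radius}
R(t)=R(0)+\xi(t)-\int_0^t\frac{d-1}{R(s)}\,ds.
\end{equation}
For $\xi=0$, this corresponds to the explicit solutions $\phi(|x-y|^2+2(d-1)t)$ of \eqref{eq:pde}, with $\phi$ bounded, continuous and monotone.

\begin{lem}[Barriers]\label{lem:balls}
Let $\xi$ be a path and $f\in\Lip_b$. In (b) and (c), let $R$ be a positive solution of \eqref{eq:radius} on $[0,t]$.
\begin{itemize}
\item[(a)] $\|S^\xi_tf-f\|_\infty\le\Lip(f)N_\xi(t)$. If $f\ge a$ on $B(y,\rho)$ and $N_\xi(t)<\rho$, then $S^\xi_tf\ge a$ on $B(y,\rho-N_\xi(t))$.
\item[(b)] If $f\ge a$ on $B(y,R(0))$, then $S_t^\xi f\ge a$ on $B(y,R(t))$.
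\item[(c)] If $R<\frac12$ on $[0,t]$ and $f\le a$ on $\{\dist(\cdot,\Z^d)\ge R(0)\}$, then $S^\xi_tf\le a$ on $\{\dist(\cdot,\Z^d)\ge R(t)\}$.
\end{itemize}
\end{lem}

\begin{proof}
Comparison with truncations of $f(y)\pm\Lip(f)(|x-y|^2+2(d-1)t)^{1/2}$ gives the first claim in (a) for $\xi=0$, and Lemma \ref{lem:path} gives it in general. The second claim follows from \eqref{eq:level} with $k=(\rho-|\cdot-y|)^+$ and $\theta=0$.

Positive solutions of \eqref{eq:radius} depend continuously on $\xi$, so in (b) and (c) we may take $\xi$ smooth. The spheres with initial radii close to $R(0)$ foliate a neighbourhood of the moving sphere. Label each of them by its initial radius. A non-increasing function of the label, constant outside a small interval adjacent to $R(0)$, extends to a solution of \eqref{eq:pde} on $\R^d$. In case (c), it also extends to a periodic solution, because the balls around different lattice points are disjoint. Compare with these solutions and shrink the interval.
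\end{proof}

We next quantify what a periodic function $g\in\Lip_b$ contributes when it is added to a slowly varying background. Let
\[
G:=\{x\in\R^d:x_i\in\Z\text{ for some }i\},\qquad \mathbf e:=(\tfrac12,\dots,\tfrac12),
\]
so that $G$ consists of the walls of the unit cells and $\mathbf e+\Z^d$ of their centres. Given $T\ge1$, $\delta>0$ and a path $\zeta$, define
\begin{align*}
Z_\delta(g;\zeta)&:=\inf\bigl\{S^\zeta_T(f+g)(x)-f(x):\ x\in\R^d,\ f\in\Lip_b,\ \Lip(f)\le\delta\bigr\},\\
Y_\delta(g;\zeta)&:=\inf\bigl\{S^\zeta_t(f+g)(z)-f(z):\ t\le T,\ z\in\mathbf e+\Z^d,\ f\in\Lip_b,\ \Lip(f)\le\delta\bigr\}.
\end{align*}
The main quantity is $Z_\delta$, while $Y_\delta$ will only serve to handle intermediate times. By Lemma \ref{lem:path}, both are Lipschitz in $\zeta$ with constant $\delta+\Lip(g)$. By Lemma \ref{lem:balls}(a),
\begin{equation}\label{eq:crude}
\min g-\delta N_\zeta(T)\ \le\ Z_\delta(g;\zeta),\,Y_\delta(g;\zeta)\ \le\ \max g.
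\end{equation}

\begin{defn}[Seeds]\label{def:seed}
A \emph{seed} consists of two periodic Lipschitz functions $g^+,g^-\le1$, real numbers $T\ge1$ and $\delta,\lambda>0$, and an integer $b$, such that
\begin{itemize}
\item[(A1)] $g^+(x_*)\wedge g^-(x_*)\ge2\delta\sqrt d$ for some $x_*\in[0,1]^d$;
\item[(A2)] $b\ge2+\Lip(g^\pm)/\delta$;
\item[(A3)] $q:=\int_{[0,1]^d}\exp\bigl(\lambda(g^++g^-+2\delta\sqrt d)\bigr)dx<1$.
\end{itemize}
Its \emph{exponent} is $\alpha:=d-\log(1/q)/\log b<d$. The seed is \emph{active} at $\sigma>0$ if $\E Z_\delta(g^\pm;\sigma W)>0$ for both signs.
\end{defn}

The exponent will bound the dimension of the singular set of our sphere, and finite area will require $\alpha<d-1$.

\subsection{Interlaced grids for weak noise}

Without noise, a system of walls fills the cells that it encloses, no matter how thin the walls are. It is essential that the next estimate does not involve $\Lip(g)$.

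\begin{lem}[Filling the cells]\label{lem:grid}
Let $T=1$, and let $g\in\Lip_b$ be periodic with $g\ge1$ on $G$. Then $Z_\delta(g;0)\ge1-4d\delta$.
\end{lem}

\begin{proof}
Fix $x$, a function $f\in\Lip_b$ with $\Lip(f)\le\delta$, and $a<f(x)+1-4d\delta$. Choose a closed cube $Q$, made of unit cells, with $B(x,2\sqrt d)\subset Q\subset B(x,4d)$. Then $v:=(f+g-a)\wedge0$ vanishes in a neighbourhood of the compact set $G\cap Q$.

The components $U$ of $\R^d\setminus(G\cap Q)$ are the open cells of $Q$ and the exterior of $Q$. We have $v=\sum_Uv_U$, where the non-positive functions $v_U:=v\mathbf 1_U$ belong to $\Lip_b$ and their supports are at mutual distance at least some $\rho>0$.

Take $U\ne U'$ with $v_U\not\equiv0$, and let $k=\rho\wedge\dist(\cdot,\operatorname{supp}v_U)$. Applying \eqref{eq:level} to $k$ and $-k$, and using $S^0_t(-k)=-S^0_tk$, we get
\[
\{S^0_tv_U<0\}\subset\{S^0_tk\le0\},\qquad\{S^0_tv_{U'}<0\}\subset\{S^0_tk\ge\rho\}.
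\]
So the solutions $S^0_tv_U$ have disjoint supports in space-time. Their sum agrees locally with one of them and is therefore a solution. By uniqueness, $S^0_tv=\sum_US^0_tv_U$.

If $U$ is a cell with centre $z$, then $v_U\ge\phi(|\cdot-z|^2)$ for some bounded, continuous, non-decreasing $\phi$ that vanishes on $[d/4,\infty)$. Since $2(d-1)\ge d/4$, this gives $S^0_1v_U=0$. If $U$ is the exterior of $Q$, then $S^0_1v_U(x)=0$ by Lemma \ref{lem:balls}(a). Hence $S^0_1v(x)=0$, which by (S2) means that $S^0_1(f+g)(x)\ge a$.
\end{proof}

The two systems of walls $G$ and $G+\mathbf e$ meet in a set of codimension two. This is the source of the exponent $d-2$.

\begin{prop}[Seeds for weak noise]\label{prop:weak}
For every $\varepsilon>0$, there are $\sigma_0>0$ and a seed with exponent at most $d-2+\varepsilon$ that is active at every $\sigma\in(0,\sigma_0]$.
\end{prop}

\begin{proof}
For $w\in(0,\frac14)$, put $A=2\log(1/w)$ and
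\[
g^+:=1-A\min\{1,\dist(\cdot,G)/w\},\qquad g^-:=g^+(\cdot-\mathbf e).
\]
Take $T=\lambda=1$, $\delta=1/(8d)$ and $b=\lceil2+8dA/w\rceil$. Then (A2) holds. So does (A1), because $g^+=g^-=1$ at $(0,\frac12,\dots,\frac12)$.

The points of $[0,1]^d$ within distance $w$ of both $G$ and $G+\mathbf e$ have volume at most $4d^2w^2$. At all other points, $g^++g^-\le2-A$. Hence $q\le e^3(4d^2+1)w^2$. Since $\log b\sim\log(1/w)$ as $w\downarrow0$, we can fix $w$ so that $q<1$ and $\alpha\le d-2+\varepsilon$.

Finally, Lemma \ref{lem:grid}, translation invariance and the Lipschitz dependence on the path give
\[
\E Z_\delta(g^\pm;\sigma W)\ge\tfrac12-\sigma(\delta+A/w)\,\E\|W\|_1,
\]
which is positive for all small $\sigma$.
\end{proof}

\subsection{Small balls for general noise}

For part (ii) of Theorem \ref{thm:main} we do not need to control $b$, so a qualitative statement about small $\delta$ is enough.

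\begin{lem}[Flat backgrounds]\label{lem:flat}
For every periodic $g\in\Lip_b$ and every path $\zeta$, we have $Z_\delta(g;\zeta)\uparrow\min S^\zeta_Tg$ as $\delta\downarrow0$.
\end{lem}

\begin{proof}
Monotonicity is clear, and $f=0$ gives $Z_\delta\le\min S^\zeta_Tg$. Both sides are Lipschitz in $\zeta$, uniformly in $\delta\le1$, so we may take $\zeta$ smooth.

Let $\delta_j\downarrow0$, and choose $f_j,x_j$ that attain $Z_{\delta_j}$ up to an error $1/j$. By periodicity and (S2), we may assume that $x_j\in[0,1]^d$ and $f_j(x_j)=0$. After passing to a subsequence, $x_j\to x$. Let $\phi$ be the truncation to $[\min g-1,\max g+1]$. The solutions $\phi\circ S^\zeta_t(f_j+g)$ are uniformly bounded, and they are equicontinuous in $(t,x)$ by Lemma \ref{lem:balls}(a). Their initial values converge to $g$ locally uniformly. By stability and uniqueness, they converge locally uniformly to $S^\zeta_tg$, which takes values in $[\min g,\max g]$. Thus $S^\zeta_T(f_j+g)(x_j)\to S^\zeta_Tg(x)\ge\min S^\zeta_Tg$.
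\end{proof}

A ball of small radius $r$ has volume of order $r^d$. Its probability of growing to unit size turns out to be of a different order, unless $\sigma^2=2$.

\begin{prop}[Seeds for general noise]\label{prop:general}
For every $\sigma>0$ with $\sigma^2\ne2$, there is a seed that is active at $\sigma$.
\end{prop}

\begin{proof}
With $\xi=\sigma W$, equation \eqref{eq:radius} defines a diffusion with scale function $R^\beta$, where
\[
\beta:=1+2(d-1)/\sigma^2 .
\]
Its drift is negative, so it leaves $(0,\rho)$ in finite time, and it does so at $\rho$ with probability $(R(0)/\rho)^\beta$. For $r<\frac18$, let
\[
\psi:=\min\bigl\{1,(2-\dist(\cdot,\Z^d)/r)^+\bigr\}.
\]
The average $\bar\psi$ of $\psi$ over a unit cell lies between $|B(0,r)|$ and $|B(0,2r)|$.

Suppose first that $\sigma^2>2$, so that $\beta<d$. Start $R$ from $r$. If it reaches $\sqrt d$ by time $T$ without having hit $0$, then $S^{\sigma W}_T\psi\equiv1$ by Lemma \ref{lem:balls}(b). Consequently,
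\[
\liminf_{T\to\infty}\E\min S^{\sigma W}_T\psi\ge(r/\sqrt d)^\beta>\bar\psi
\]
for small $r$. Fix such an $r$, then $T\ge1$ and $a$ with $\bar\psi<a<\E\min S_T^{\sigma W}\psi$, and put $g=\psi-a$.

Suppose next that $\sigma^2<2$, so that $\beta>d$. Start $R$ from $2r$. If it hits $0$ by time $T$ without having reached $\frac14$, then $S^{\sigma W}_T\psi\equiv0$. This follows from Lemma \ref{lem:balls}(c) by letting $t$ increase to the hitting time. Consequently,
\[
\limsup_{T\to\infty}\E\max S^{\sigma W}_T\psi\le(8r)^\beta<\bar\psi
\]
for small $r$. Fix such an $r$, then $T\ge1$ and $a$ with $\E\max S_T^{\sigma W}\psi<a<\bar\psi$, and put $g=a-\psi$.

In both cases, using (S2) and the symmetry of $W$, we have
\[
g\le1,\qquad\int_{[0,1]^d}g\,dx<0<\E\min S^{\sigma W}_Tg\le\max g.
\]
By Lemma \ref{lem:flat}, \eqref{eq:crude} and monotone convergence, $\E Z_\delta(g;\sigma W)>0$ for all small $\delta$. Fix such a $\delta$ for which also $2\delta\sqrt d\le\max g$ and $\int_{[0,1]^d}(g+\delta\sqrt d)\,dx<0$. With $g^+=g^-=g$, condition (A1) holds, (A3) holds for small $\lambda$, and (A2) holds for large $b$.
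\end{proof}

Theorem \ref{thm:main} now follows by applying Theorem \ref{thm:build} below to the seeds of Propositions \ref{prop:weak} and \ref{prop:general}. In part (i), the exponent is less than $d-1$ because $\varepsilon<1$.

\section{From periodic patterns to a fattening sphere}\label{sec:build}

This section is devoted to the following result.

\begin{thm}[Construction]\label{thm:build}
Given a seed with exponent $\alpha$, there are a topological sphere $\Gamma$ and a compact set $\Sigma\subset\Gamma$ such that
\begin{itemize}
\item[(i)] $\dim_{\mathcal H}\Sigma\le\alpha$, and $\Gamma$ is locally polyhedral outside $\Sigma$;
\item[(ii)] $\mathcal H^{d-1}(\Gamma)<\infty$ if $\alpha<d-1$;
\item[(iii)] $\Gamma$ almost surely fattens instantly, for every $\sigma>0$ at which the seed is active.
\end{itemize}
\end{thm}

We first build compact sets $F^+$ and $F^-$ from rescaled copies of $g^+$ and $g^-$. At a sparse sequence of scales, we cut both sets into small cubes, so that a sphere can pass between them. We then show that the noise closes these cuts.

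\subsection{The lacunary construction}

Call $n\ge0$ a \emph{cut level} if $n=j^2$ for some integer $j\ge1$, and a \emph{regular level} otherwise. At regular levels, put $g^\pm_n=g^\pm$ and $b_n=b$. At the cut level $n=j^2$, put $w_j=2^{-\lceil\sqrt j\rceil-3}$ and
\[
g_n^\pm:=-(n+2)\min\bigl\{1,(2-\dist(\cdot,G)/w_j)^+\bigr\},\qquad b_n:=w_j^{-1}\lceil2+(n+2)/\delta\rceil .
\]
At every level, $g_n^\pm\le1$ and $b_n$ is an integer with $b_n\ge2+\Lip(g^\pm_n)/\delta$.

Define the scales by $\ell_0=1$ and $\ell_{n+1}=\ell_n/b_n$. An \emph{$n$-cell} is a cube $\ell_n(z+[0,1]^d)$ with $z\in\Z^d$. Let $n'$ be the number of regular levels less than $n$. Since $\log b_{j^2}=O(\sqrt j)$, we have
\begin{equation}\label{eq:scales}
n'=n-o(n),\qquad \ell_n=b^{-n+o(n)}.
\end{equation}

Starting from $h_0^\pm:=\max\{1-\delta\dist(\cdot,[0,1]^d),-1\}$, define functions in $\Lip_b$ by
\begin{equation}\label{eq:rec}
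k^\pm_n:=h_n^\pm+g_n^\pm(\cdot/\ell_n),\qquad h^\pm_{n+1}:=\min\{k_n^\pm,\,2h_n^\pm\}.
\end{equation}
The term $2h_n^\pm$ ensures that a negative value stays negative. The sets $F^\pm_n:=\{h_n^\pm\ge0\}$ are therefore compact and decreasing, and we put
\[
F^\pm:=\bigcap_{n\ge0}F_n^\pm,\qquad\Sigma:=F^+\cap F^- .
\]
Induction on $n$, using the lower bound on $b_n$, gives
\begin{equation}\label{eq:hbounds}
\Lip(h_n^\pm)\le\frac\delta{\ell_n},\qquad h^\pm_n\le1+\sum_{i<n,\ i\text{ regular}}g^\pm(\cdot/\ell_i)\le n+1 .
\end{equation}
In particular, at a cut level $n=j^2$,
\begin{equation}\label{eq:cut}
F^\pm\cap\{x:\dist(x/\ell_n,G)\le w_j\}=\emptyset .
\end{equation}
We also fix a cube $Q_0=[-L,L]^d$, with $L$ an integer, that contains $F_0^\pm$ in its interior.

\subsection{Preliminary estimates}

The first estimate says that $F^+$ and $F^-$ overlap, but only slightly.

\begin{lem}[Size of the overlap]\label{lem:size}
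There is a point $x_\infty\in\Sigma$ with $h_n^\pm(x_\infty)\ge1+\delta\sqrt d\,n'$ for all $n$. Moreover, at most $\ell_n^{-\alpha+o(1)}$ of the $n$-cells in $Q_0$ meet both $F^+$ and $F^-$.
\end{lem}

\begin{proof}
By (A2), each of $g^\pm$ oscillates by at most $\delta\sqrt d$ on a cube of side $1/b$. Choose nested $n$-cells, starting from $[0,1]^d$, as follows. At a regular level $n$, pass to a subcell containing the point that corresponds to $x_*$. On this subcell $g^\pm(\cdot/\ell_n)\ge\delta\sqrt d$, by (A1). At a cut level, pass to a subcell containing the centre, on which $g_n^\pm(\cdot/\ell_n)=0$. Let $x_\infty$ be the common point of these cells. By induction $h_n^\pm(x_\infty)\ge1$, so the minimum in \eqref{eq:rec} is always attained at $x_\infty$ by the first term. This proves the first claim.

For the second, let $H=g^++g^-$ and note that $\delta\sqrt d\le1$ by (A1). On an $n$-cell that meets both sets, \eqref{eq:hbounds} gives $h^\pm_n\ge-1$, and hence
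\begin{equation}\label{eq:sum}
\sum_{i<n,\ i\text{ regular}}H(x/\ell_i)\ge-4 .
\end{equation}
Let $x$ be uniformly distributed in $Q_0$, and let $H_i$ be the maximum of $H(\cdot/\ell_i)$ over the $(i+1)$-cell containing $x$. It depends only on the position of this cell within its $i$-cell. So the $H_i$, for regular $i$, are independent, and the mean of $e^{\lambda H_i}$ is at most $q$. By Markov's inequality, \eqref{eq:sum} holds on a subset of $Q_0$ of volume at most $(2L)^de^{4\lambda}q^{n'}$. Divide by $\ell_n^d$ and use \eqref{eq:scales}.
\end{proof}

The second estimate is the step that requires $\sigma>0$. We confine the Brownian path to a tube and use comparison to force the outcome. This is a familiar device, used for example in \cite[Sec.~2.3]{LedgerSojmark} to force blow-ups. Here we repeat it over many scales to make the probability close to one.

\begin{lem}[Closing the cuts]\label{lem:cuts}
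Let $\sigma>0$ and $\zeta=\sigma W$. There are $C,c>0$, depending only on $d$ and $\sigma$, with the following property. If $w\in(0,\frac1{16}]$ and a periodic $\gamma\in\Lip_b$ vanishes on $\{\dist(\cdot,G)\ge2w\}$, then
\[
\P\bigl(Z_\delta(\gamma;\zeta)\wedge Y_\delta(\gamma;\zeta)<-2\delta N_\zeta(T)\bigr)\le Cw^c .
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} Let $\chi$ be the smooth path for which \eqref{eq:radius} has the solution $R(t)=1+5\sqrt d\,t$, and put $K=\|\chi\|_1+1$. Let $\mathcal A$ be the set of paths $\xi$ on $[0,1]$ with $\|\xi\|_1\le K$ for which the solution of \eqref{eq:radius} from $R(0)=1$ stays positive and satisfies $R(1)\ge4\sqrt d$. This set contains a uniform neighbourhood of $\chi$, so $p:=\P(\sigma W\in\mathcal A)>0$.

Put $M=1+K+\sqrt{2d}$ and $r_i=wM^i$ for $i\geq0$. Let $\tau_i$ be the stopping time at which the continuous, strictly increasing process $N_\zeta$ reaches $r_i$, and define
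\[
A_i:=\bigl\{r_i^{-1}\bigl(\zeta(\tau_i+r_i^2\,\cdot)-\zeta(\tau_i)\bigr)\in\mathcal A\bigr\}.
\]
On $A_i$ we have $N_\zeta(\tau_i+r_i^2)\le Mr_i$, that is, $\tau_i+r_i^2\le\tau_{i+1}$. Thus, in the Brownian filtration, $A_i\in\mathcal F_{\tau_{i+1}}$, while $\P(A_i\,|\,\mathcal F_{\tau_i})=p$. It follows that, outside an event of probability at most $Cw^c$, some $A_i$ with $Mr_i\le\frac18$ occurs.

\textbf{Step 2.} Work on such an event $A_i$, and write $r=r_i$ and $s=\tau_i+r^2\le 2r^2\le1$. Let $f\in\Lip_b$ with $\Lip(f)\le\delta$, and let $x\in\R^d$. There is a point $y$ with $\dist(y,G)\ge4r$ and $|x-y|\le4\sqrt d\,r$. On $B(y,2r)$ we have $\gamma=0$, and hence $f+\gamma\ge f(x)-\delta\sqrt d$.

By Lemma \ref{lem:balls}(a), the solution obeys the same bound on $B(y,r)$ at time $\tau_i$. By Lemma \ref{lem:balls}(b), it then obeys it on $B(y,4\sqrt d\,r)$ at time $s$, and this ball contains $x$. As $x$ was arbitrary, $S^\zeta_s(f+\gamma)\ge f-\delta\sqrt d$ everywhere. For $t\in[s,T]$, another application of Lemma \ref{lem:balls}(a) yields
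\[
S^\zeta_t(f+\gamma)\ge f-\delta\bigl(\sqrt d+2\|\zeta\|_T+\sqrt{2dT}\bigr)\ge f-2\delta N_\zeta(T).
\]
It remains to treat $t\le s$ at a centre $z\in\mathbf e+\Z^d$. Since $\gamma=0$ on $B(z,\frac14)$ and $N_\zeta(t)\le\frac18$, Lemma \ref{lem:balls}(a) gives $S^\zeta_t(f+\gamma)(z)\ge f(z)-\delta/4$.
\end{proof}

\subsection{Propagation across the scales}

We now let the flow act on the levels one at a time, from fine to coarse.

\begin{prop}[Creation of interior]\label{prop:interior}
Suppose that the seed is active at $\sigma>0$. Let $u_0\in\Lip_b$ satisfy $u_0\ge0$ on $F^+$ and $u_0\le0$ on $F^-$. Then, almost surely, $\{S^{\sigma W}_tu_0=0\}$ has non-empty interior for all sufficiently small $t>0$.
\end{prop}

\begin{proof}
Write $\xi=\sigma W$ and $u(t)=S^\xi_tu_0$. Define
\[
t_n:=T\sum_{i\ge n}\ell_i^2,\qquad\zeta_n(s):=\ell_n^{-1}\bigl(\xi(t_{n+1}+\ell_n^2s)-\xi(t_{n+1})\bigr),\quad s\in[0,T].
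\]
The $\zeta_n$ are independent copies of $\sigma W$ on $[0,T]$. Put $Z_n^\pm=Z_\delta(g_n^\pm;\pm\zeta_n)$ and $Y_n^\pm=Y_\delta(g_n^\pm;\pm\zeta_n)$, and set
\[
\theta^\pm_n:=2+\sup_{m\ge n}\Bigl(-\sum_{i=n}^{m-1}Z_i^\pm\Bigr),\qquad\text{so that}\qquad\theta_n^\pm=\max\{2,\theta^\pm_{n+1}-Z^\pm_n\}.
\]

\textbf{Step 1.} We claim that, almost surely,
\begin{equation}\label{eq:small}
\theta_n^\pm=o(n)\qquad\text{and}\qquad Y_n^\pm=o(n).
\end{equation}
Gaussian tails give $N_{\zeta_n}(T)=O(\log n)$ almost surely. So $Z_n^\pm$ and $Y_n^\pm$ are $O(\log n)$ along the regular levels, by \eqref{eq:crude}. The same holds along the cut levels, by Lemma \ref{lem:cuts} and the Borel--Cantelli lemma, since $\sum_jw_j^c<\infty$ for every $c>0$.

There are at most $\sqrt n$ cut levels below $n$. The strong law of large numbers therefore gives $n^{-1}\sum_{i<n}Z^\pm_i\to\mu^\pm:=\E Z_\delta(g^\pm;\sigma W)>0$. If $0<\eta<\mu^\pm$ and $n$ is large, then for all $m\ge n$,
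\[
-\sum_{i=n}^{m-1}Z^\pm_i\le-(m-n)\mu^\pm+\eta(m+n)\le2\eta n .
\]
This proves \eqref{eq:small}, and shows that all $\theta^\pm_n$ are finite. From now on, we fix a path with these properties.

\textbf{Step 2.} We claim that
\begin{equation}\label{eq:claim}
u(t_n)\ge0\quad\text{on }\{h_n^+>\theta_n^+\},\qquad\text{for all }n\ge0 .
\end{equation}
We drop the superscript $+$. If $k_n(x)>\theta\ge2$, then $h_n(x)>\theta-1$, and so $2h_n(x)>\theta$. Hence
\begin{equation}\label{eq:same}
\{h_{n+1}>\theta_{n+1}\}=\{k_n>\theta_{n+1}\}.
\end{equation}
The function $h_n(\ell_n\,\cdot)$ is $\delta$-Lipschitz, so (S3) and the definition of $Z_n$ give $S^\xi_{t_{n+1},t_n}k_n\ge h_n+Z_n$. Since $\theta_n\ge\theta_{n+1}-Z_n$, we deduce from \eqref{eq:level} and \eqref{eq:same} that, for any $a\in\R$,
\begin{equation}\label{eq:step}
u(t_{n+1})\ge a\ \text{ on }\{h_{n+1}>\theta_{n+1}\}\qquad\Longrightarrow\qquad u(t_n)\ge a\ \text{ on }\{h_n>\theta_n\}.
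\end{equation}

Now let $a<0$. The compact sets $F_m$ decrease to $F$, on which $u_0\geq0$, and $u(t_m)\to u_0$ uniformly. So for all large $m$ we have $u(t_m)\ge a$ on $F_m$, which contains $\{h_m>\theta_m\}$. Iterating \eqref{eq:step} from $m$ down to $n$, and then letting $a\uparrow0$, proves \eqref{eq:claim}.

By (S2), the same argument applies to $-u$ with the path $-\xi$. It gives $u(t_n)\le0$ on $\{h_n^->\theta_n^-\}$.

\textbf{Step 3.} Let $t\in[t_{n+1},t_n]$. By Step 2, \eqref{eq:same} and \eqref{eq:level}, we have $\pm u(t)\ge0$ on the open set
\[
O^\pm_t:=\bigl\{S^{\pm\xi}_{t_{n+1},t}\,k_n^\pm>\theta^\pm_{n+1}\bigr\}.
\]
Let $z_n$ be the centre of an $n$-cell containing $x_\infty$. By (S3), Lemma \ref{lem:size} and \eqref{eq:hbounds},
\[
S^{\pm\xi}_{t_{n+1},t}\,k_n^\pm(z_n)\ge h_n^\pm(z_n)+Y_n^\pm\ge\delta\sqrt d\,n'+Y^\pm_n .
\]
For all large $n$, the right-hand side exceeds $\theta_{n+1}^\pm$, by \eqref{eq:small}. Then $O^+_t\cap O_t^-$ is an open neighbourhood of $z_n$ on which $u(t)=0$.
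\end{proof}

\subsection{Threading the sphere}

The last step is deterministic. We use three facts from piecewise linear (PL) topology \cite[Ch.~3]{RS}, all of which are elementary when $d=2$. A regular neighbourhood of a tree in a PL $d$-manifold is a PL $d$-ball. Two PL $d$-balls that meet exactly in a PL $(d-1)$-ball lying in both boundaries form a PL $d$-ball. The closure of the complement of a PL $(d-1)$-ball in a PL $(d-1)$-sphere is a PL ball.

\begin{proof}[Proof of Theorem \ref{thm:build}]
We construct $\Gamma$ so that $F^+$ lies on or inside it, and $F^-$ lies on or outside it.

\textbf{Step 1.} For $j\ge1$, put $m_j=\ell_{j^2}$. The \emph{cores} of generation $j$ are the disjoint cubes $m_j(z+[w_j,1-w_j]^d)$, $z\in\Z^d$, that lie in $Q_0$. We regard $Q_0$ as the only core of generation $0$. By \eqref{eq:cut}, the interiors of the cores of any one generation cover $F^+\cup F^-$.

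Since $b_{j^2}$ is a multiple of $1/w_j$, each core $Q$ of generation $j$ is tiled by $(j+1)^2$-cells. The cores of these cells lie in the interior of $Q$, and we call them its \emph{children}. A core is \emph{mixed} if it meets both $F^+$ and $F^-$, and \emph{positive} if it meets only $F^+$.

Let $X_j$ be the union of the mixed cores of generation $j$. These compact sets decrease to $\Sigma$. By Lemma \ref{lem:size}, we have $X_0=Q_0$, and $X_j$ consists of at most $m_j^{-\alpha+o(1)}$ cores. In particular, $\dim_{\mathcal H}\Sigma\le\alpha$.

\textbf{Step 2.} The \emph{front} of a core is the face on which $x_1$ is minimal. A \emph{door} is a smaller concentric $(d-1)$-cube in the front. We construct increasing PL balls $P_j$, disjoint from $F^-$, such that $P_j$ meets each mixed core $Q$ of generation $j$ exactly in a door $D_Q$. For $P_0$ we take a cube attached to $Q_0$ from the outside along a door.

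Given $P_j$ and such a core $Q$, write $m=m_{j+1}$ and $w=w_{j+1}$. In each cell $m(z+[0,1]^d)$ of $Q$, mark the node $m(z+w\mathbf e)$, and join the nodes of adjacent cells by segments. Since $d\ge2$, these segments avoid the children. Next, join each node to the centre of the front of the child in its cell. To do so, move parallel to the axes with $x_1$ fixed, and then in the $x_1$-direction. In the same way, join a nearest node to the centre of $D_Q$.

The resulting connected graph has length at most $Cm$ per cell, where $C$ depends only on $d$. It contains a tree whose leaves are the centre of $D_Q$ and the centres of the fronts of the mixed and positive children. Take a thin closed neighbourhood of this tree in the maximum norm, relative to $Q$ with the interiors of the children removed. Add the positive children, and call the result $C_Q$.

If the neighbourhood is thin enough, then $C_Q$ is a PL ball disjoint from $F^-$. It meets $\partial Q$ in a door $D'_Q\subset D_Q$, it meets each mixed child in a door, and
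\begin{equation}\label{eq:area}
\mathcal H^{d-1}(\partial C_Q)\le C\,|Q|/m_{j+1}.
\end{equation}
We let $P_{j+1}$ be the union of $P_j$ and all the $C_Q$.

\textbf{Step 3.} The sphere $\partial P_{j+1}$ is obtained from $\partial P_j$ by replacing each $D'_Q$ with the closure of $\partial C_Q\setminus D_Q'$. This is a $(d-1)$-ball in $Q$ with the same boundary as $D'_Q$. So there is a homeomorphism $\Psi_j:\partial P_j\to\partial P_{j+1}$ that fixes all points outside $X_j$ and moves the other points within their cores.

Put $\Phi_0=\mathrm{id}$ and $\Phi_{j+1}=\Psi_j\circ\Phi_j$. The new doors are disjoint PL balls in the interiors of the replacement balls. By modifying $\Psi_j$ in collar neighbourhoods of these doors, we can arrange that the preimage of each under $\Phi_{j+1}$ has diameter at most $2^{-j}$. If $\Phi_j(p)$ lies in a mixed core of generation $j$, then all later images of $p$ lie in that core. Hence $\Phi_j$ converges uniformly to a continuous map $\Phi$ on $\partial P_0$.

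We check that $\Phi$ is injective. Call $p$ \emph{settled} if $\Phi_j(p)\notin X_j$ for some $j$. In that case $\Phi(p)=\Phi_i(p)\notin\Sigma$ for all $i\ge j$, so distinct settled points have distinct images. Unsettled points are mapped into $\Sigma$. If two of them have the same image, then they lie in the preimage of the same door in every generation, so they coincide. Thus $\Gamma:=\Phi(\partial P_0)$ is a topological sphere.

Every mixed core meets $\Gamma$, so $\Sigma\subset\Gamma$. Outside $X_j$, the set $\Gamma$ agrees with $\partial P_j$. This proves (i). By \eqref{eq:scales}, $m_{j+1}=m_j^{1+o(1)}$. So, by \eqref{eq:area}, the area added in generation $j$ is at most
\[
C\,m_j^{-\alpha+o(1)}\,m_j^d/m_{j+1}=m_j^{\,d-1-\alpha+o(1)}.
\]
If $\alpha<d-1$, this is summable and $\mathcal H^{d-1}(\Sigma)=0$, which proves (ii).

\textbf{Step 4.} Consider the compact set
\[
P:=\Sigma\cup\bigcup_jP_j=\bigcap_j(P_j\cup X_j).
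\]
It agrees with $P_j$ outside $X_j$, so $\partial P\subset\Gamma\subset P$. By the Jordan--Brouwer theorem, $\R^d\setminus\Gamma$ has two components, and each is either contained in $P$ or disjoint from it. The set $P$ is bounded and contains the interior of $P_0$, which misses $\Gamma$. So $P$ is the union of $\Gamma$ and the bounded component.

A point of $F^+\setminus\Sigma$ lies in a positive child of a mixed core, so $F^+\subset P$. Also, $F^-\cap P=\Sigma\subset\Gamma$. Therefore any initial function $u_0$ for $\Gamma$ satisfies $u_0\ge0$ on $F^+$ and $u_0\le0$ on $F^-$, and (iii) follows from Proposition \ref{prop:interior}.
\end{proof}

\section{A remark on the exceptional intensity}\label{sec:crit}

We end by checking that $\sigma^2=2$ cannot be included in Theorem \ref{thm:main}(ii). At this value, the It\^o correction supplies exactly the normal second derivative that the curvature operator lacks, so the drift in \eqref{SMCF} formally becomes the Laplacian. For smooth domains, up to the first singularity, the resulting duality with Brownian motion is due to Coulibaly-Pasquier and Miclo \cite{CM}. It is a continuum counterpart of the evolving sets of Morris and Peres \cite{MP}. We only need a one-sided version for the level set flow.

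We use the following property of the distance function \cite[Thm.~2.2]{LS20}, which for smooth paths goes back to \cite{BSS,ESS}. Let $u(t)=S^\xi_tu_0$, and suppose that $D(t,x):=\dist(x,\{u(t)\le0\})$ is finite. Then
\begin{equation}\label{eq:dist}
(\partial_t-\Delta)(D-\xi)\ge0\qquad\text{in }\{t>0,\ D>0\}
\end{equation}
in the viscosity sense. By inf-convolution, the same holds in the sense of distributions.

\begin{prop}[No fattening for $\sigma^2=2$]\label{prop:crit}
Let $\sigma^2=2$, and let $u_0\in\Lip_b$ be such that $\{u_0=0\}$ has zero volume. Then, almost surely, $\Gamma_t$ has empty interior for all $t>0$.
\end{prop}

\begin{proof}
Write $\xi=\sqrt2\,W$. It is enough to show that
\begin{equation}\label{eq:heat}
\P(u(t,x)>0)\ge e^{t\Delta}\mathbf 1_{\{u_0>0\}}(x)\qquad\text{for all }u_0\in\Lip_b .
\end{equation}
Indeed, applying this also to $-u$ gives $\P(u(t,x)=0)=0$ for all $t>0$ and all $x$. On the other hand, if some $\Gamma_t$ contains a ball, then Lemma \ref{lem:balls}(a) shows that $u$ vanishes on an open subset of space-time, and hence at a rational point.

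To prove \eqref{eq:heat}, we may replace $u_0$ by $u_0^+\wedge(\rho-|\cdot|)^+$ and let $\rho\to\infty$ at the end. Then $D$ is finite, adapted, lower semicontinuous, and $1$-Lipschitz in $x$. By Lemma \ref{lem:balls}(a), we have $D(s',x)\ge D(s,x)-\omega(s'-s)$ for $s<s'\le t$, where $\omega$ is a random modulus of continuity. In particular, $D$ is left-continuous in time.

Let $\phi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\eta]$ and to $1$ on $[2\eta,\infty)$. Let $D^\varepsilon$ be the spatial mollification of $D$ over balls of radius $\varepsilon<\eta/3$, so that $|D^\varepsilon-D|\le\varepsilon$ and $|\Delta D^\varepsilon|\le C/\varepsilon$. Fix $x$, and put
\[
I(s,s'):=\xi(s')-\xi(s)+\int_s^{s'}\Delta D^\varepsilon(r,x)\,dr.
\]
Suppose that $s'-s$ is so small that $\omega(s'-s)$ and $|I(s,s')|$ are less than $\varepsilon/2$. If $D(s,x)>3\varepsilon/2$, then $D>0$ on $[s,s']\times B(x,\varepsilon)$. In that case \eqref{eq:dist} gives $D^\varepsilon(s',x)\ge D^\varepsilon(s,x)+I(s,s')$, where we use left-continuity at $s'$ and lower semicontinuity at $s$. Otherwise, $D^\varepsilon(s,x)+I(s,s')<\eta$. In both cases,
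\[
\phi\bigl(D^\varepsilon(s',x)\bigr)\ge\phi\bigl(D^\varepsilon(s,x)+I(s,s')\bigr).
\]
Expand to second order and sum over fine partitions, as in the proof of It\^o's formula. Since $d\langle\xi\rangle=2\,ds$, we obtain, in integrated form,
\begin{align*}
d\phi(D^\varepsilon)&\ge\phi'(D^\varepsilon)\,d\xi+\bigl(\phi'(D^\varepsilon)\Delta D^\varepsilon+\phi''(D^\varepsilon)\bigr)ds\\
&=\phi'(D^\varepsilon)\,d\xi+\bigl(\Delta[\phi(D^\varepsilon)]+J^\varepsilon\bigr)ds,
\end{align*}
where $J^\varepsilon:=\phi''(D^\varepsilon)(1-|\nabla D^\varepsilon|^2)$. Taking expectations and applying Duhamel's formula gives
\[
\E\phi(D^\varepsilon(t))\ge e^{t\Delta}\phi(D^\varepsilon(0))+\int_0^te^{(t-s)\Delta}\,\E J^\varepsilon(s)\,ds .
\]
The error $J^\varepsilon$ is uniformly bounded and vanishes where $D=0$. It tends to zero almost everywhere on $\{D>0\}$, because $|\nabla D|=1$ almost everywhere on that set. Letting $\varepsilon\downarrow0$ and then $\eta\downarrow0$ proves \eqref{eq:heat}.
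\end{proof}

\end{document}
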